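\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ba}{\bar a}
\newcommand{\ha}{\hat a}
\newcommand{\D}{\mathcal{D}^k_{m,n}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\sign}{sign}

\title{Decomposing Overcomplete Random Tensors\\ without Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

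\begin{document}
\maketitle

\begin{abstract}
We show that a random symmetric tensor of order $k\ge3$ in dimension $n$ can be decomposed in time $(en/\ell)^{O(\ell)}\poly(n)$ whenever its rank is at most $c\,n^{k/2}\ell^{k/2-1}$. Here $c>0$ is a constant and $\ell$ is any integer between $1$ and $n$. In particular, 3rd order tensors of rank $Cn^{3/2}$ can be decomposed in polynomial time for every constant $C$. Earlier polynomial time algorithms stop at rank $n^{3/2}/\polylog n$. The recent tradeoff of Jha, Mazzali and Xu covers $k\in\{3,4\}$, and it loses polylogarithmic factors both in the rank and in the exponent of the running time.

For $k=3$ we also certify the injective norm along the same curve. Both results rest on a sum-of-squares bound for the cross terms between different components. We prove it by a weighted count of walks, in which each step is balanced against its time reversal.
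\end{abstract}

\section{Introduction}

A rank $m$ decomposition of a symmetric tensor $T$ of order $k$ is an expression $T=\sum_{i=1}^m a_i^{\otimes k}$ with components $a_i\in\R^n$. For $k\ge3$ the components are typically determined by $T$, even in the overcomplete case $m>n$. This is why tensors are useful for learning latent variable models from moments \cite{AGH14}. Computing the components is harder. Tensor rank is NP-hard \cite{Has90}, and for generic 3rd order tensors the known efficient algorithms reach only rank $(2-\eps)n$ \cite{KMW24}.

Much more can be done when the components are random. Ge and Ma \cite{GM15} used the sum-of-squares (SoS) hierarchy to decompose random 3rd order tensors of rank $n^{3/2}/\polylog n$ in time $n^{O(\log n)}$. Ma, Shi and Steurer \cite{MSS16} reached the same rank in polynomial time, and faster spectral algorithms followed \cite{HSSS16,DdL22}. Wein \cite{Wei23} gave evidence that polynomial time algorithms cannot improve the exponent $3/2$, or $k/2$ at order $k$. The number of unknowns, on the other hand, stays below the number of entries of $T$ until $m$ is of order $n^{k-1}$.

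For tensor PCA and random constraint satisfaction, similar gaps are bridged by a tradeoff between running time and signal strength \cite{RRS17,BGL17,WEM19,Has20}. Recent work has removed the logarithmic losses from those tradeoffs \cite{KX26,SH26,BKN26}. The first tradeoff for tensor decomposition is due to Jha, Mazzali and Xu \cite{JMX26}, and it is the closest work to ours. For $k\in\{3,4\}$, hypercube components and $\ell\le n/\polylog n$, they approximately recover the components in time $n^{\ell\polylog n}$ when $m\le n^{k/2}\ell^{k/2-1}/\polylog n$.

The logarithms matter here, because a loss in the rank reappears in the exponent of the running time. To our knowledge, no polynomial time algorithm was known for 3rd order tensors of rank $cn^{3/2}$, however small the constant $c>0$. This paper removes the logarithms, for every order and over the whole range of $\ell$.

The difficulty is that the noise hiding one component consists of the other components. It has dependent entries, and it has $m-1$ spikes as tall as the one we want. Following \cite{GM15}, we use Cauchy--Schwarz to separate the spikes from a sum of cross terms. We then represent the cross terms by a Kikuchi matrix, as \cite{JMX26} do for $k=3$. Our main contribution is a bound on the norm of such a matrix that has no logarithmic factor and holds for all orders.

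\subsection{Our Results}

Let $\D$ be the law of $T=\sum_{i=1}^m a_i^{\otimes k}$, where the $a_i$ are independent samples from one of three distributions: uniform on the hypercube $\{\pm1/\sqrt n\}^n$, uniform on the unit sphere, or $N(0,I/n)$. The model of \cite{GM15} is the hypercube with $k=3$. The order $k$ is fixed, and the algorithms are given $m$.

\begin{definition}[$\eps$-close]
Vectors $\ha_1,\dots,\ha_m$ are $\eps$-close to the components if there are a permutation $\pi$ and signs $s_i$ with $s_i^k=1$ such that $\|\ha_{\pi(i)}-s_ia_i\|\le\eps$ for all $i$. If this holds with $\eps=0$, the recovery is exact.
\end{definition}

\begin{theorem}\label{thm:main}
For every $k\ge3$ and $\eps>0$ there is $c>0$ with the following property. Let $1\le\ell\le n$ be an integer and let
\[
m\le c\,n^{k/2}\ell^{k/2-1}.
\]
Given $T\sim\D$, an algorithm running in time $(en/\ell)^{O(\ell)}\,n^{O_{k,\eps}(1)}$ returns, with high probability, unit vectors that are $\eps$-close to the components.
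\end{theorem}

The local refinement of \cite{AGJ14}, which \cite{GM15} invoke, assumes $m=o(n^{3/2})$. We therefore prove one that covers larger ranks. The symbol $\ll$ hides a polylogarithmic factor.

\begin{theorem}\label{thm:refine}
For every $k\ge3$ there are $\eps_0>0$ and a polynomial time algorithm such that the following holds with high probability for $T\sim\D$ with $m\ll n^{k-1}$. Given $T$ and any unit vectors that are $\eps_0$-close to the components, the algorithm returns vectors that are $\tO(\sqrt{m/n^{k-1}}+n^{-1/2})$-close. In the hypercube model the recovery is exact.
\end{theorem}

Taking $\ell$ to be a large constant, or a small constant times $n$, gives the two ends of the tradeoff.

\begin{corollary}\label{cor:ends}
Let $T\sim\D$. The following hold with high probability.
\begin{enumerate}
\item For every constant $C\ge1$, if $m\le Cn^{k/2}$ then the components can be recovered to accuracy $o(1)$ in time $n^{O(C^{2/(k-2)})}$, and exactly in the hypercube model. For $k=3$ the time is $n^{O(C^2)}$.
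\item For all $\eps,\delta>0$ there is $c'>0$ such that, if $m\le c'n^{k-1}$, an $\eps$-close decomposition can be found in time $2^{\delta n}$.
\end{enumerate}
\end{corollary}

Theorems~\ref{thm:main} and~\ref{thm:refine} together contain the main theorem of \cite{JMX26}, and give exact recovery throughout its range. The authors of \cite{JMX26} expected that their theorem would extend to all orders, to Gaussian components and to the rounding of \cite{MSS16}. We obtain these extensions, and we also remove the polylogarithmic loss in the rank. The exponent $k/2-1$ of $\ell$ is the same as theirs. It agrees with a low-degree lower bound for $k\in\{3,4\}$ and $\ell\le n^{1/3}$ reported in \cite[Remark 1.2]{JMX26}. We prove no lower bounds.

The certification theorem of \cite{GM15}, which needs $m\ll n^{3/2}$, extends along the same curve.

\begin{theorem}\label{thm:inj}
For every $\eps>0$ there are $c>0$ and an algorithm that, given a symmetric 3rd order tensor and an integer $1\le\ell\le n$, outputs an upper bound on the injective norm in time $(en/\ell)^{O(\ell)}\poly(n)$. In the hypercube model with $m\le c\,n^{3/2}\ell^{1/2}$, the output is at most $1+\eps$ with high probability.
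\end{theorem}

Theorem~\ref{thm:main} also tolerates noise. The input may be $T+E$, where $E$ is any tensor with an unfolding of spectral norm at most $c$.

\paragraph{Organization} Section~\ref{sec:prelim} fixes notation and recalls the SoS method. Section~\ref{sec:idea} explains which polynomial we maximize and why. Section~\ref{sec:certify} presents the certificate, and Section~\ref{sec:alg} turns it into a decomposition algorithm. Full proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $a\circ x$ for the entrywise product. The vector $z^{-u}$ is $z$ with coordinate $u$ set to zero. We put $\ba_i=a_i/\|a_i\|$. Constants in $O(\cdot)$ and $\lesssim$ may depend on the order of the tensor, and $\tO(\cdot)$ also hides powers of $\log n$. By $A\ll B$ we mean $A\le B/\log^Cn$ for a large enough $C=C(k)$. High probability means probability $1-n^{-\omega(1)}$, and $n$ is large compared with all fixed parameters.

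\paragraph{Tensors} The injective norm of a symmetric 3rd order tensor is $\max_{\|x\|=1}T(x,x,x)$. An unfolding arranges a tensor of order $k$ as an $n^j\times n^{k-j}$ matrix. For $z\in\R^n$ let
\[
h_d(z)=\sum_{v_1,\dots,v_d\ \mathrm{distinct}}z_{v_1}\cdots z_{v_d}.
\]
By Newton's identities, $h_d(z)$ is a polynomial in the power sums $\pi_\lambda=\sum_vz_v^\lambda$. Its coefficients depend only on $d$, and $\pi_1^d$ has coefficient one. Since $|\pi_\lambda|\le\|z\|^\lambda$ for $\lambda\ge2$, whenever $|\pi_1|\le2$ and $\|z\|\le2$ we have
\begin{equation}\label{eq:newton}
h_d(z)=\pi_1^d+O(\|z\|),\qquad h_d(z^{-u})=\pi_1^d+O(\|z\|).
\end{equation}
We will compare the polynomials
\[
f_d(x)=\sum_{i=1}^mh_d(a_i\circ x),\qquad R_d(x)=\sum_{i=1}^m\inner{a_i,x}^d,\qquad \bar R_d(x)=\sum_{i=1}^m\inner{\ba_i,x}^d .
\]
The polynomial $f:=f_k$ is the \emph{multilinear part} of $T(x,\dots,x)$. It is computed from $T$ by discarding the entries with a repeated index.

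\paragraph{Random components} Put $g_{iv}=\sqrt n\,a_i(v)$. In all three models, for all integers $\alpha_v\ge0$,
\begin{equation}\label{eq:dom}
0\le\E\prod_vg_{iv}^{\alpha_v}\le\E\prod_v\gamma_v^{\alpha_v},\qquad\gamma\sim N(0,I_n).
\end{equation}
Both expectations vanish unless every $\alpha_v$ is even. For the sphere, the inequality holds because $\gamma/\|\gamma\|$ is independent of $\|\gamma\|$ and $\E\|\gamma\|^{2j}\ge n^j$. The following routine facts are proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:basic}
Let $m\le n^{k-1}$. With high probability:
\begin{enumerate}
\item[(i)] $|\|a_i\|-1|$, $\|a_i\|_\infty$ and $|\inner{a_i,a_j}|$ are $\tO(n^{-1/2})$ for all $i\ne j$;
\item[(ii)] $\max_v\sum_ia_i(v)^{2q}\le C_q(m+n)/n^q$, for any fixed integer $q\ge1$;
\item[(iii)] $f(\ba_i)=1\pm o(1)$ for all $i$;
\item[(iv)] the vectors $b_i=\ba_i^{\otimes2k}$ satisfy $\|\sum_ib_ib_i^\top\|\le1+o(1)$.
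\end{enumerate}
\end{lemma}

\paragraph{Sum-of-Squares Algorithms and Proofs} All our SoS proofs are over the unit sphere. For polynomials in $x$, we write $P\preceq_DQ$ if $Q-P$ is a sum of squares plus a multiple of $\|x\|^2-1$, with all terms of degree at most $D$. We omit $D$ when it is the degree of the polynomials involved.

\begin{definition}[pseudo-expectation]
A degree $D$ pseudo-expectation is a linear functional $\pE$ on polynomials of degree at most $D$ such that $\pE1=1$, $\pE P^2\ge0$ and $\pE[(\|x\|^2-1)Q]=0$ whenever the degrees allow.
\end{definition}

If $P\preceq_DQ$ then $\pE P\le\pE Q$. We also have $(\pE PQ)^2\le\pE P^2\cdot\pE Q^2$. Expectation under any distribution on the sphere is a pseudo-expectation of every degree. Optimizing over degree $D$ pseudo-expectations, under polynomially many linear matrix inequalities of polynomial size, is a semidefinite program that takes time $\binom{n+D}{D}^{O(1)}\poly(n)$ \cite{Par00,Las01}. As is customary, we treat semidefinite programming and eigenvector computations as exact.

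Lemma~\ref{lem:basic}(iv) and $\inner{\ba_i,x}^2\preceq1$ give, for every fixed even $d\ge4k$,
\begin{equation}\label{eq:high}
\bar R_{d+2}\preceq\bar R_d\preceq1+o(1).
\end{equation}

\section{Relating Tensor Decompositions and the Multilinear Part}\label{sec:idea}

Ge and Ma look for the components among the near-maximizers of $T(x,x,x)$. For even $k$ and $m$ above $n^{k/2}$, the polynomial $T(x,\dots,x)$ carries a large offset of order $m/n^{k/2}$. The offset comes from entries with repeated indices, so we maximize $f$ instead. The multilinear part also appears in the analysis of $k=4$ in \cite{JMX26}.

Every $\ba_i$ has $f(\ba_i)\approx1$. For the converse, we want an SoS proof that $f(x)\approx1$ forces $\bar R_{8k}(x)\approx1$. At such a high power the components behave like orthonormal vectors, so $x$ must then be near one of them up to sign. The algorithm has two stages.
\begin{enumerate}
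\item Find a pseudo-expectation with $\pE f\approx1$ that is spread over the components not yet found.
\item Use $\pE\bar R_{8k}\approx1$ to extract one of those components.
\end{enumerate}

To raise the power, we bound $f_d^2$ by $\|\nabla f_d/d\|^2$. The diagonal terms of this squared norm add up to roughly $R_{2d-2}$, which is roughly $f_{2d-2}$, so the step can be repeated. The cross term of a pair $i\ne j$ resembles $\inner{a_i,a_j}\inner{a_i,x}^{d-1}\inner{a_j,x}^{d-1}$. The factor $\inner{a_i,a_j}$ keeps it small even at a point such as $(a_1+a_2)/\sqrt2$.

We use this step for odd and even $d$ alike. For $k=4$, \cite{JMX26} expand the square of the multilinear part itself. The resulting cross terms are not uniformly small, and they need norm bounds with sharp leading constants. With the gradient, a bound up to a constant factor is enough.

\section{Certifying the Multilinear Part and the Injective Norm}\label{sec:certify}

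\begin{algorithm}
\caption{Upper Bound on the Injective Norm}\label{alg:cert}
\begin{algorithmic}
\REQUIRE A symmetric 3rd order tensor $T$ and a level $L$.
\RETURN the maximum of $\pE\,T(x,x,x)$ over pseudo-expectations of degree $2L$.
\end{algorithmic}
\end{algorithm}

The output of Algorithm~\ref{alg:cert} is always at least the injective norm. Its value on random tensors, and the decomposition algorithm, are both controlled by the next theorem.

\begin{theorem}\label{thm:cert}
For every $k\ge3$ and $\eta>0$ there are $c,\theta\in(0,1)$ with the following property. Let $1\le\ell\le n$, $m\le c\,n^{k/2}\ell^{k/2-1}$ and $L=\max\{32k,\lceil\theta\ell\rceil\}$. With high probability over $T\sim\D$, every pseudo-expectation of degree $2L$ satisfies
\begin{equation}\label{eq:cert}
(\pE f)^{32}\le\pE\bar R_{8k}+\eta .
\end{equation}
\end{theorem}

For $d\ge3$ let $G_{d,i}(x)=\frac1d\nabla_x\,h_d(a_i\circ x)$. Its coordinate $u$ is $a_i(u)\,h_{d-1}((a_i\circ x)^{-u})$. Define
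\[
\cross_d(x)=\sum_{i\ne j}\inner{G_{d,i}(x),G_{d,j}(x)} .
\]

\begin{claim}\label{clm:cs}
$f_d^2\preceq\sum_i\|G_{d,i}\|^2+\cross_d$.
\end{claim}

\begin{proof}
Euler's identity gives $f_d=\inner{x,\sum_iG_{d,i}}$. By Cauchy--Schwarz, $f_d^2\preceq\|\sum_iG_{d,i}\|^2$.
\end{proof}

The diagonal terms have constant-degree certificates for all $m$ up to order $n^{k-1}$. The proof is in Appendix~\ref{app:diag}.

\begin{lemma}\label{lem:diag}
Fix $d\ge k$ and $\delta>0$, and let $m\le n^{k-1}$. With high probability,
\[
\pm(f_{2d-2}-R_{2d-2})\preceq\delta R_{2d-2}+\mu,\qquad\sum_i\|G_{d,i}\|^2\preceq(1+\delta)R_{2d-2}+\mu,
\]
where $\mu=C_{d,\delta}(m+n)/n^{k-1}$.
\end{lemma}

The level $L$ is needed only for the cross terms.

\begin{lemma}\label{lem:cross}
Fix $d\ge3$. Let $L$ and $p$ be integers with $d-1\le L\le n$ and $\log\binom{n+L-1}{L}\le p\le n/(2d)$. Put $\kappa=m/(n^{d/2}L^{d/2-1})$. With probability at least $1-e^{-p}$,
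\[
\pm\cross_d\ \preceq_{2L}\ C_d\big(\kappa+\sqrt\kappa+\sqrt{p/n}\big).
\]
\end{lemma}

\begin{proof}[Proof sketch]
We write $\cross_d$ as a quadratic form in $x^{\otimes L}$, splitting the variables attached to each of $a_i$ and $a_j$ evenly between rows and columns. For $d=3$ and $L=2$ this is essentially the unfolding of \cite{GM15}. For larger $L$ it is a Kikuchi matrix \cite{WEM19}, in the symmetric tensor form of \cite{Has20}. Its $2p$-th trace moment counts walks in which each variable $g_{iv}$ that is ``opened'' is later ``closed''. A logarithm appears if one pays $p$ for choosing what to close, where one should pay $L$.

We give each step a weight whose reciprocal is the weight of the reversed step. By the AM--GM inequality, such weights can only increase the count. This is a form of the Schur test. We divide by the degree of a coordinate when a step deletes it and closes a variable there, which reduces the cost of the choice to $L$. The reversed step is multiplied by the same degree. But that step sums over all $n$ coordinates, whose degrees add up to $O(n)$, so it loses only a constant.
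\end{proof}

The full proof is in Appendix~\ref{app:cross}. Tracking open and closed variables is standard in sharp trace bounds \cite{KX26,SH26,BKN26}, and is related to the Fock space method of \cite{BKM26}. Normalizing Kikuchi matrices by degrees goes back to \cite{HKM23}. In those works the tensor entries or clauses are independent. Here the entries are polynomials in shared variables, and the weights are designed to handle that.

\paragraph{Proof Sketch of Theorem~\ref{thm:cert}} Claim~\ref{clm:cs} and the two lemmas give $(\pE f_d)^2\le\pE f_{2d-2}$ up to a small error. Five applications, starting from $d=k$, reach the power $32k-62\ge8k$. Appendix~\ref{app:cert} gives the details and deduces Theorem~\ref{thm:inj}.

\section{Algorithm for Tensor Decomposition}\label{sec:alg}

Algorithm~\ref{alg:dec} finds one component per round. The constraints that exclude earlier components come from \cite{GM15}. The spectral constraint and the Gaussian contraction come from \cite{MSS16}. We include their analysis so that the paper is self-contained. In this section $\eps$ is below a small constant depending on $k$, and
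\[
\eta=\eps^8,\qquad r=2k,\qquad y=x^{\otimes r},\qquad b_i=\ba_i^{\otimes r}.
\]
The level $L$ is the one given by Theorem~\ref{thm:cert} for accuracy $\eta/2$.

\begin{algorithm}
\caption{Overcomplete Random Tensor Decomposition}\label{alg:dec}
\begin{algorithmic}[1]
\REQUIRE The multilinear part $f$ of the input tensor, and $m,\ell,\eps$.
\STATE $Z\leftarrow\emptyset$.
\FOR{$N=m,m-1,\dots,1$}
\STATE\label{st:sdp} Find a pseudo-expectation of degree $2L$ such that\\
(a) $\pE f\ge1-\eta$;\quad (b) $\|\pE\,yy^\top\|\le(1+\eta)/N$;\\
(c) $\pE[(2\eps^2-\inner{z,x}^2)Q^2]\ge0$ for all $z\in Z$ and all $Q$ of degree at most $2r$.
\STATE\label{st:round} Draw a standard Gaussian $\Gamma\in\R^{n^{2r}}$ and take a top eigenvector of $M(\Gamma)=N\,\pE[\inner{\Gamma,y\otimes y}\,yy^\top]$. Reshape it into an $n\times n^{r-1}$ matrix, and let $\ha$ be a top left singular vector with a random sign.
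\STATE\label{st:test} If $f(\ha)\ge1-\eps^3$ and $|\inner{\ha,z}|\le1/2$ for all $z\in Z$, add $\ha$ to $Z$. Otherwise return to Step~\ref{st:round}, giving up after $n^{C_k/\eta}$ attempts.
\ENDFOR
\RETURN $Z$.
\end{algorithmic}
\end{algorithm}

The following is Theorem~\ref{thm:main} with noise included.

\begin{theorem}\label{thm:dec}
There is $c=c(k,\eps)>0$ such that the following holds for $1\le\ell\le n$ and $m\le c\,n^{k/2}\ell^{k/2-1}$. Let $T\sim\D$, and let $E$ be a tensor, possibly depending on $T$, with an unfolding of norm at most $c$. On input $T+E$, Algorithm~\ref{alg:dec} runs in time $(en/\ell)^{O(\ell)}n^{O(1/\eta)}$, and with high probability its output is $\eps$-close to the components.
\end{theorem}

The only part of the analysis that involves the algorithm's own randomness is the rounding step.

\begin{lemma}[after \cite{MSS16}]\label{lem:round}
Suppose $\pE$ has degree at least $6r$ and satisfies constraint (b). Suppose also that $\pE\inner{a,x}^{4r}\ge(1-O(\eta))/N$ for a unit vector $a$. Then with probability at least $n^{-O(1/\eta)}$, Step~\ref{st:round} produces $\ha$ with $\|\ha-a\|=O(\sqrt\eta)$.
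\end{lemma}

\begin{proof}[Proof sketch of Theorem~\ref{thm:dec}]
The uniform distribution on the $N$ missing components is feasible in Step~\ref{st:sdp}. For any feasible solution, \eqref{eq:cert} gives $\pE\bar R_{4r}\ge1-O(\eta)$, and constraint (c) shows that the components already found contribute little to this sum. So some missing component satisfies the hypothesis of Lemma~\ref{lem:round}. Finally, \eqref{eq:cert} applied to a point mass shows that Step~\ref{st:test} accepts only vectors near a missing component.
\end{proof}

Appendix~\ref{app:alg} contains these proofs and the proof of Theorem~\ref{thm:refine}.

\section{Conclusion}

Random tensors of order $k$ can be decomposed up to rank $c\,n^{k/2}\ell^{k/2-1}$ at every level $\ell\le n$. At order three, polynomial time therefore reaches every constant multiple of $n^{3/2}$. Our polynomial running times have large exponents, and it would be useful to reach this rank with a spectral algorithm as fast as that of \cite{DdL22}. When $m$ is within a polylogarithmic factor of $n^{k-1}$, we obtain only an arbitrarily small constant error. Exact recovery in that last range is left open.

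\appendix

\section{Omitted Proofs in Section~\ref{sec:certify}}

\subsection{Proof of Lemma~\ref{lem:diag}}\label{app:diag}

Put $q=d-1$. We first treat a single component.

\begin{claim}\label{clm:one}
Let $a\in\R^n$, $z=a\circ x$ and $t=\inner{a,x}$. Let $H$ be either $h_{2q}(z)$ or $h_q(z^{-u})^2$. For every $\delta>0$,
\[
\pm(H-t^{2q})\preceq\delta\,t^{2q}+C_{q,\delta}\|z\|^{2q}.
\]
\end{claim}

\begin{proof}
The power sums of $z^{-u}$ are $\pi_\lambda-z_u^\lambda$, and $\pi_1=t$. By Newton's identities, $H-t^{2q}$ is a combination of $O(1)$ products
\[
\Theta=t^\alpha z_u^\beta\,\pi_{\lambda_1}\cdots\pi_{\lambda_b}
\]
of total degree $2q$, with coefficients $O(1)$, with all $\lambda_j\ge2$, and with $\alpha<2q$.

For the moment regard $t,z_1,\dots,z_n$ as independent variables, and read $\preceq$ as saying that the difference is a sum of squares. Let $Y=t^2+\|z\|^2$. Expanding the power sums gives $\Theta=\sum_{v_1,\dots,v_b}z_{v_1}^2\cdots z_{v_b}^2\,AB$, where $A$ and $B$ are monomials of degree $q-b$ that depend on $v_1,\dots,v_b$. Both $A^2$ and $B^2$ are terms in the expansion of $Y^{q-b}$. Hence $\pm AB\preceq(A^2+B^2)/2\preceq Y^{q-b}$, and $\pm\Theta\preceq\|z\|^{2b}Y^{q-b}\preceq Y^q$.

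Now replace $z$ by $z/\rho$ with $0<\rho<1$, keeping $t$ fixed. As $\alpha<2q$, this gives
\[
\pm\Theta\preceq\rho\,(t^2+\rho^{-2}\|z\|^2)^q\preceq2^q\rho\,(t^{2q}+\rho^{-2q}\|z\|^{2q}).
\]
The last step uses $U^jV^{q-j}\preceq U^q+V^q$ for sums of squares $U,V$. That inequality holds because $(U^j-V^j)(U^{q-j}-V^{q-j})$ is $(U-V)^2$ times a polynomial in $U,V$ with nonnegative coefficients. Choose $\rho$ small, and substitute $t=\inner{a,x}$ and $z=a\circ x$.
\end{proof}

The coefficient of $x_{v_1}^2\cdots x_{v_q}^2$, for an ordered tuple $(v_1,\dots,v_q)$, in $\sum_i\|a_i\circ x\|^{2q}$ is $\sum_i\prod_ba_i(v_b)^2$. By AM--GM this is at most $\max_v\sum_ia_i(v)^{2q}$. Since $q\ge k-1$, Lemma~\ref{lem:basic}(ii) gives
\[
\sum_i\|a_i\circ x\|^{2q}\preceq C_q(m+n)/n^{k-1}.
\]
Summing Claim~\ref{clm:one} with $H=h_{2q}(z)$ over $i$ proves the first inequality of the lemma. For the second, write $\|G_{d,i}\|^2=\sum_ua_i(u)^2h_q((a_i\circ x)^{-u})^2$, apply the claim with $\delta/2$ to each term, and use $\|a_i\|^2=1\pm o(1)$. \qed

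\subsection{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

Put $q=d-1$, $\alpha=\lceil q/2\rceil$ and $P=2dp\le n$. Implied constants depend only on $d$. We call elements of $[m]$ \emph{indices}, elements of $[n]$ \emph{coordinates}, and pairs $(i,v)\in[m]\times[n]$ \emph{edges}.

\paragraph{The matrix} A \emph{move} from a word $S\in[n]^L$ is a tuple $(i,j,u,s,v)$. It consists of indices $i\ne j$, a coordinate $u$, distinct positions $s_1,\dots,s_q\in[L]$, and coordinates $v_1,\dots,v_q$. Write $w_b=S_{s_b}$. The move leads to the word $S'$ obtained by writing $v_b$ in position $s_b$ for each $b$. It uses the $2d$ edges
\begin{align*}
&(i,u),\quad(i,v_1),\dots,(i,v_\alpha),\quad(i,w_{\alpha+1}),\dots,(i,w_q),\\
&(j,u),\quad(j,w_1),\dots,(j,w_\alpha),\quad(j,v_{\alpha+1}),\dots,(j,v_q),
\end{align*}
and we allow it only if these edges are distinct. We call $(i,u)$ and $(j,u)$ the \emph{hub edges}. The edges listed with a $v_b$ are \emph{inserted legs}, and those listed with a $w_b$ are \emph{deleted legs}. If one of the two indices has $A$ inserted and $B$ deleted legs, then
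\begin{equation}\label{eq:AB}
A+B=q,\qquad1\le A,B\le d/2 .
\end{equation}
The reverse move is $(j,i,u,s,w)$ from $S'$. It uses the same edges, with inserted and deleted legs exchanged.

Let $M_{S,S'}$ be the sum, over all moves from $S$ to $S'$, of the product of the variables $g_e$ on the edges $e$ of the move. The matrix $M$ is symmetric. It commutes with permutations of the positions, and hence with the projector $\Pi$ onto symmetric tensors. Summing first over the positions that a move leaves untouched gives
\[
\inner{x^{\otimes L},Mx^{\otimes L}}=L(L-1)\cdots(L-q+1)\;n^d\,\cross_d(x)\,\|x\|^{2(L-q)} .
\]
Since $\Pi x^{\otimes L}=x^{\otimes L}$ and $L(L-1)\cdots(L-q+1)\gtrsim L^q$, it suffices to show that, with probability at least $1-e^{-p}$,
\begin{equation}\label{eq:goal}
\|M\Pi\|\lesssim n^dL^q\big(\kappa+\sqrt\kappa+\sqrt{P/n}\big).
\end{equation}

\paragraph{Paired walks} The words fall into $\binom{n+L-1}{L}$ orbits under permutations of the positions. The entry $\Pi_{S,S'}$ is $1/|\mathcal O|$ if $S$ and $S'$ lie in the same orbit $\mathcal O$, and zero otherwise.

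A \emph{paired walk} is a sequence of $2p$ consecutive moves, together with a perfect matching of its $4dp$ edge occurrences that matches only occurrences of the same edge. By independence of the components, \eqref{eq:dom} and Wick's formula,
\begin{equation}\label{eq:trace}
\E\|M\Pi\|^{2p}\le\E\tr(M^{2p}\Pi)\le\sum_{\mathcal O}\frac{\#\{\text{paired walks that start and end in }\mathcal O\}}{|\mathcal O|}.
\end{equation}

The two occurrences in a pair lie in different moves. We say that the earlier one \emph{opens} the pair and the later one \emph{closes} it. At any time, the pairs that have been opened but not closed form a bipartite multigraph $F$ between indices and coordinates, with at most $P$ edges. We write $F(i,v)$ for its edge multiplicities.

A \emph{state} is a pair $(S,F)$ with $|F|\le P$. A \emph{step} from this state is a move from $S$, together with a choice for each edge of the move: it either opens, or closes a specified parallel edge of $F$. The step leads to a state $(S',F')$. A paired walk is determined by its first word and its steps. Reversing a paired walk reverses each move, keeps the states, and exchanges opening with closing.

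\begin{claim}\label{clm:schur}
Suppose steps have positive weights $\omega$, and reversing a step inverts its weight. If the steps from any one state have total weight at most $\Lambda$, then $\|M\Pi\|\le e\Lambda$ with probability at least $1-e^{-p}$.
\end{claim}

\begin{proof}
Let $\Omega$ be the product of the weights along a paired walk. Reversal is an involution on the paired walks that start and end in $\mathcal O$, and it inverts $\Omega$. So their number is at most $\sum\frac12(\Omega+\Omega^{-1})=\sum\Omega$. Summing over one step at a time bounds this by $|\mathcal O|\Lambda^{2p}$. By \eqref{eq:trace} and Markov's inequality, $\Pr[\|M\Pi\|>e\Lambda]\le\binom{n+L-1}{L}e^{-2p}\le e^{-p}$.
\end{proof}

\paragraph{The weights} In a step from $(S,F)$ to $(S',F')$, each of the two indices has a \emph{status}, which we define for $i$.
\begin{itemize}
\item If some leg of $i$ opens and another closes, $i$ is \emph{mixed}.
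\item If all its legs open, $i$ is \emph{born} when $\deg_F(i)=0$, and \emph{growing} otherwise.
\item If all its legs close, $i$ is \emph{dying} when $\deg_{F'}(i)=0$, and \emph{shrinking} otherwise.
\end{itemize}
Reversal exchanges born with dying, and growing with shrinking. The hub edge of a born index opens. The hub edge of a dying index closes, and a dying index has degree exactly $d$ in $F$.

The \emph{type} $\tau$ of a step records the two statuses and which of the $2d$ edges open. There are $O(1)$ types, and $\tau$ determines the type $\bar\tau$ of the reversed step.

For a coordinate $v$, let
\[
\Delta^\circ(v)=1+\deg_{F\cap F'}(v)+\#\{\text{positions untouched by the move that hold }v\}.
\]
This quantity is the same for a step and its reverse. Define $\omega_0$ as the product of the following factors:
\begin{enumerate}
\item $\Delta^\circ(v)$ for each inserted leg at $v$ that opens, and $1/\Delta^\circ(v)$ for each deleted leg at $v$ that closes;
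\item $\Delta^\circ(u)$ if both hub edges open, and $1/\Delta^\circ(u)$ if both close;
\item $\deg_F(i)$ if $i$ is growing, $1/\deg_{F'}(i)$ if $i$ is shrinking, and the same for $j$.
\end{enumerate}
Reversing a step inverts $\omega_0$.

\begin{claim}\label{clm:types}
There are numbers $W(\tau)>0$ such that the steps of type $\tau$ from any one state have total $\omega_0$-weight at most $W(\tau)$, and
\[
W(\tau)W(\bar\tau)\lesssim n^{2d}L^{2q}(\kappa^2+\kappa+P/n).
\]
\end{claim}

Given this claim, assign a step of type $\tau$ the weight $\omega=\omega_0\sqrt{W(\bar\tau)/W(\tau)}$. Then Claim~\ref{clm:schur} applies with $\Lambda=\sum_\tau\sqrt{W(\tau)W(\bar\tau)}$. This proves \eqref{eq:goal} and the lemma.

\begin{proof}[Proof of Claim~\ref{clm:types}]
Fix a state $(S,F)$ and a type $\tau$. Write $\deg$ for $\deg_F$, and put
\[
\Delta(v)=1+\deg(v)+\#\{s\in[L]:S_s=v\}.
\]
A step closes at most two edges at $v$ and touches $q$ positions, so $\Delta^\circ(v)\le\Delta(v)\le(d+2)\Delta^\circ(v)$. For a shrinking index, $\deg_{F'}(i)\ge\max\{1,\deg(i)-d\}\ge\deg(i)/(d+1)$. At the cost of a constant factor, we may therefore replace $\Delta^\circ$ by $\Delta$ and $\deg_{F'}$ by $\deg$ in the definition of $\omega_0$. Define
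\[
\sigma(i)=\sum_{s\in[L]}\frac{F(i,S_s)}{\Delta(S_s)},\qquad\nu(i,j)=\sum_{u\in[n]}\frac{F(i,u)F(j,u)}{\Delta(u)} .
\]
Since $\Delta(v)$ exceeds both the degree of $v$ and its multiplicity in $S$, and since $P,L\le n$,
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_v\Delta(v)\le3n,\qquad\sum_i\deg(i)\le P\le n,\qquad\sum_i\sigma(i)\le L,\\
\sigma(i)\le\deg(i),\qquad\sum_j\nu(i,j)\le\deg(i).
\end{gathered}
\end{equation}

\emph{Legs and hub.} Fix the two indices and drop all distinctness conditions. The sum of the weights then factors over the legs and the hub. For an inserted leg we sum over its coordinate, and for a deleted leg over its position. For a leg that closes we also sum over the edge of $F$ that it closes. A leg of $i$ contributes at most the following.
\[
\begin{array}{l|cc}
&\text{opens}&\text{closes}\\\hline
\text{inserted}&3n&\deg(i)\\
\text{deleted}&L&\sigma(i)
\end{array}
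\]
The hub contributes a factor $\psi(i,j)$. It is at most $3n$ if both hub edges open, $\nu(i,j)$ if both close, $\deg(i)$ if only $(i,u)$ closes, and $\deg(j)$ if only $(j,u)$ closes. By \eqref{eq:sums} and the symmetry of $\nu$,
\begin{equation}\label{eq:hub}
\psi\le3n\ \text{ always},\qquad\psi\le P\ \text{ if a hub edge closes},\qquad\psi\le d\ \text{ if an index is dying}.
\end{equation}

\emph{One index.} Let $\phi_1(i)$ be the product of the contributions of the legs of $i$ and of its factor from item 3 above. If the type says that this index is dying, set $\phi_1(i)=0$ unless $\deg(i)=d$. If it is shrinking, set $\phi_1(i)=0$ when $\deg(i)=0$. Define $\phi_2(j)$ in the same way. The total weight of the steps of type $\tau$ is
\begin{equation}\label{eq:total}
\lesssim\sum_{i,j}\phi_1(i)\,\phi_2(j)\,\psi(i,j).
\end{equation}
Every inserted leg contributes $O(n)$ and every deleted leg at most $L$. For a leg that closes, these bounds hold even after summing over $i$, by \eqref{eq:sums}. So an index with $A$ inserted and $B$ deleted legs obeys the following bounds, up to constants. We use $A,B\ge1$ in the shrinking and dying rows.
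\[
\begin{array}{l|l|l}
\text{status}&\phi(i)&\sum_i\phi(i)\\\hline
\text{mixed}&\text{includes a closing leg}&n^AL^B\\
\text{growing}&n^AL^B\deg(i)&n^{A+1}L^B\\
\text{shrinking}&\deg(i)^{A-1}\sigma(i)^B&n^{A-1}L^B\\
\text{born}&n^AL^B&m\,n^AL^B\\
\text{dying}&\sigma(i)\,\mathbf 1[\deg(i)=d]&L
\end{array}
\]
Let $Q=(nL)^q$. Multiply the bound in the last column by the bound for the same index in the reversed type, where $A$ and $B$ are exchanged. For a mixed, growing or shrinking index the product is $Q$. For a born or dying index, let $A,B$ refer to the direction in which it is born. By \eqref{eq:AB} and $L\le n$, the product is
\[
m\,n^AL^{B+1}=Q\,\frac{m}{n^{d-2}(L/n)^{A-1}}\le Q\,\frac m{(nL)^{d/2-1}}=Q\,\kappa n .
\]

\emph{Both indices.} Note that $n^{2d}L^{2q}=Q^2n^2$. In the first three cases below, $W(\tau)$ is the bound on \eqref{eq:total} obtained by multiplying two entries of the last column by the bound \eqref{eq:hub}.
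\begin{enumerate}
\item Neither index is born or dying. A hub edge closes in $\tau$ or in $\bar\tau$, so the two hub factors multiply to $O(nP)$. Hence $W(\tau)W(\bar\tau)\lesssim Q^2nP=Q^2n^2\cdot P/n$.
\item Exactly one index is born or dying. The hub factor is $O(1)$ in the direction in which that index dies, and $O(n)$ in the other. Hence $W(\tau)W(\bar\tau)\lesssim Q^2\kappa n\cdot n$.
\item One index is born and the other is dying. The hub factor is $O(1)$ in both directions. Hence $W(\tau)W(\bar\tau)\lesssim Q^2(\kappa n)^2$.
\item Both are born in one direction, say in $\tau$, and both are dying in $\bar\tau$. Together they have $q$ inserted and $q$ deleted legs, so we can take $W(\tau)\lesssim m^2Qn$. In $\bar\tau$ both hub edges close, and $\phi_2\lesssim1$ because $\sigma(j)\le\deg(j)=d$. So \eqref{eq:total} is
\[
\lesssim\sum_{i:\,\deg(i)=d}\sigma(i)\sum_j\nu(i,j)\le dL ,
\]
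and we can take $W(\bar\tau)\lesssim L$. Hence $W(\tau)W(\bar\tau)\lesssim m^2(nL)^d=Q^2n^2\kappa^2$.
\end{enumerate}
These cases cover all types, and none of the bounds depends on the state.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cert} and~\ref{thm:inj}}\label{app:cert}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $d_j=2+2^j(k-2)$ for $0\le j\le5$. Then $d_0=k$, $d_{j+1}=2d_j-2$ and $8k\le d_5\le L$. We choose a small $\delta>0$ depending on $\eta$, then $\theta$, and then $c$.

For large $n$ we have $L\le2\theta n$. If $\theta\le1/2$, it follows that $\log\binom{n+L-1}{L}\le p:=\lceil2\theta n\log(2e/\theta)\rceil$. The ratio $p/n$ can be made as small as we like by decreasing $\theta$. For every $d\ge k$, the parameter $\kappa$ in Lemma~\ref{lem:cross} is at most $c\,\theta^{1-k/2}$, because $L\ge\theta\ell$. Also $m\le cn^{k-1}$. So we can choose $\theta$ and $c$ such that, with high probability, Lemma~\ref{lem:cross} gives $\cross_{d_j}\preceq_{2L}\delta$ and Lemma~\ref{lem:diag} holds for $d_j$ with $\mu\le\delta$, for all $j\le4$.

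Fix a pseudo-expectation of degree $2L$. Put $\beta_j=\pE f_{d_j}$, and for $j\ge1$ put $\rho_j=\pE R_{d_j}\ge0$. Claim~\ref{clm:cs} and the two lemmas give
\[
\beta_j^2\le(1+\delta)\rho_{j+1}+2\delta\quad(0\le j\le4),\qquad|\beta_j-\rho_j|\le\delta\rho_j+\delta\quad(1\le j\le5).
\]
By Lemma~\ref{lem:basic}(i) and \eqref{eq:high}, $\rho_5\le\pE\bar R_{8k}+o(1)\le2$. For small $\delta$, downward induction on $j$ shows that all $|\beta_j|$ and $\rho_j$ are at most $2$. Therefore $\beta_0^2\le\rho_1+O(\delta)$, and $\rho_j^2\le\rho_{j+1}+O(\delta)$ for $1\le j\le4$. Combining these five inequalities yields $\beta_0^{32}\le\rho_5+O(\delta)\le\pE\bar R_{8k}+\eta$.
\end{proof}

Since $L\le\ell+32k$, the semidefinite programs we use have at most
\begin{equation}\label{eq:size}
\binom{n+2L}{2L}\le(n+1)^{64k}\binom{n+2\ell}{2\ell}\le(n+1)^{64k}(en/\ell)^{3\ell}
\end{equation}
variables.

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
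Run Algorithm~\ref{alg:cert} with the level from Theorem~\ref{thm:cert} for $\eta=\eps$. The running time follows from \eqref{eq:size}. The output is an upper bound because point masses are feasible.

In the hypercube model $T_{uuv}=\xi_v/n$ for all $u,v$, where $\xi=\sum_ia_i$. With $e_u$ the standard basis vectors, it follows that
\[
T(x,x,x)-f(x)=\frac1n\sum_ux_u^2\,\inner{3\xi-2\xi_ue_u,\;x}\preceq_4\frac{3\|\xi\|}n .
\]
The coordinates of $\xi$ are independent and subgaussian with variance proxy $m/n$, so $\|\xi\|\le2\sqrt m$ with high probability. By \eqref{eq:cert} and \eqref{eq:high}, the output is at most $(1+\eps+o(1))^{1/32}+6\sqrt c$. This is at most $1+\eps$ when $c$ is small.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:alg}}\label{app:alg}

We use the following consequence of the polarization identity. If a homogeneous polynomial of degree $k$ is $O(1)$ on the unit sphere, then its derivatives of every order, viewed as multilinear forms, have norm $O(1)$ on the unit ball.

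\subsection{Proof of Lemma~\ref{lem:round}}

Let $b=a^{\otimes r}$. Write $\Gamma=\xi\,b\otimes b+\Gamma'$, where $\xi$ is a standard Gaussian independent of $\Gamma'$. Then $M(\Gamma)=\xi M_0+M(\Gamma')$ with $M_0=N\,\pE[\inner{b,y}^2yy^\top]$.

The matrix $M_0$ is positive semidefinite. Its trace is $N\,\pE\inner{b,y}^2\le1+\eta$, and $b^\top M_0b\ge1-O(\eta)$. So its block on $b^\perp$ has norm $O(\eta)$, and its off-diagonal block has norm $O(\sqrt\eta)$. Thus $\|M_0-bb^\top\|=O(\sqrt\eta)$.

Next we bound the variance of the Gaussian series $M(\Gamma)$. For a unit vector $v$,
\[
v^\top\E_\Gamma[M(\Gamma)^2]\,v=N^2\,\big\|\pE[\inner{v,y}\,y^{\otimes3}]\big\|^2 .
\]
Take a unit vector in $\R^{n^{3r}}$ and view it as an $n^r\times n^{2r}$ matrix $V$ of Frobenius norm one. Then $\inner{V,y^{\otimes3}}^2\preceq\|V^\top y\|^2$. Cauchy--Schwarz and constraint (b) give
\[
\big(\pE[\inner{v,y}\inner{V,y^{\otimes3}}]\big)^2\le\pE\inner{v,y}^2\cdot\pE\|V^\top y\|^2\le\Big(\frac{1+\eta}N\Big)^2 .
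\]
Hence $\|\E_\Gamma M(\Gamma)^2\|\le(1+\eta)^2$. By Jensen's inequality and Theorem~\ref{thm:matrix}(a),
\[
\E\|M(\Gamma')\|\le\E\|M(\Gamma)\|=O(\sqrt{\log n}).
\]
So $\|M(\Gamma')\|=O(\sqrt{\log n})$ with probability at least $1/2$. Independently, $\xi\ge\sqrt{(\log n)/\eta}$ with probability at least $n^{-O(1/\eta)}$. When both events occur, $\|M(\Gamma)/\xi-bb^\top\|=O(\sqrt\eta)$.

The top eigenvector is then within $O(\sqrt\eta)$ of $\pm b$. After reshaping, it is within $O(\sqrt\eta)$ of the rank one matrix $\pm a(a^{\otimes(r-1)})^\top$. Its top left singular vector is therefore within $O(\sqrt\eta)$ of $\pm a$. The random sign is correct with probability $1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:dec}}

We first absorb the noise. Fix two of the $k$ modes of $E$, and keep only the entries whose coordinates $v,v'$ in these modes agree. This operation is the average, over sign vectors $s\in\{\pm1\}^n$, of multiplying each entry by $s_vs_{v'}$. So it does not increase the norm of an unfolding. Discarding all entries with a repeated index therefore increases that norm by a factor of at most $2^{\binom k2}$. By Cauchy--Schwarz, the noise changes $\pE f$ by $O(c)$ for every pseudo-expectation.

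From now on $f$ denotes the multilinear part of $T+E$. For small $c$, Theorem~\ref{thm:cert} and Lemma~\ref{lem:basic} show that, with high probability, $|\inner{\ba_i,\ba_j}|=o(1)$ for $i\ne j$ and
\begin{equation}\label{eq:good}
(\pE f)^{32}\le\pE\bar R_{4r}+\eta\ \text{ for all }\pE,\qquad f(\ba_i)\ge1-\eta\ \text{ for all }i,\qquad\Big\|\sum_ib_ib_i^\top\Big\|\le1+\eta .
\end{equation}
We condition on this event. The last bound gives $\bar R_{2r}\preceq1+\eta$. Applying the first bound to point masses shows that $|f|\le2$ on the sphere, so $f$ is $O(1)$-Lipschitz on the unit ball.

The induction hypothesis is that the vectors in $Z$ are within $\eps/2$ of $s_i\ba_i$ for distinct indices $i$, where $s_i^k=1$. Let $U$ be the set of the other $N$ indices.

\begin{claim}
The program in Step~\ref{st:sdp} is feasible.
\end{claim}

\begin{proof}
Take the uniform distribution on $\{\ba_i:i\in U\}$. Constraints (a) and (b) follow from \eqref{eq:good}. For $z\in Z$ and $i\in U$ we have $|\inner{z,\ba_i}|\le\eps/2+o(1)$, which gives (c).
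\end{proof}

\begin{claim}
For any feasible $\pE$, an attempt passes the test in Step~\ref{st:test} with probability at least $n^{-O(1/\eta)}$.
\end{claim}

\begin{proof}
Let $i\notin U$, and let $z\in Z$ be the vector close to $s_i\ba_i$. Then $\inner{\ba_i,x}^2\preceq2\inner{z,x}^2+2\eps^2$. Constraint (c) with $Q=\inner{\ba_i,x}^j$ gives $\pE\inner{\ba_i,x}^{2j+2}\le6\eps^2\,\pE\inner{\ba_i,x}^{2j}$ for $r\le j<2r$. Since $r\ge6$,
\[
\sum_{i\notin U}\pE\inner{\ba_i,x}^{4r}\le(6\eps^2)^r\,\pE\bar R_{2r}=O(\eta).
\]
By (a) and \eqref{eq:good}, $\pE\bar R_{4r}\ge1-O(\eta)$. So some $i\in U$ has $\pE\inner{\ba_i,x}^{4r}\ge(1-O(\eta))/N$. By Lemma~\ref{lem:round}, with probability at least $n^{-O(1/\eta)}$ we get $\|\ha-\ba_i\|=O(\eps^4)$. In that case $f(\ha)\ge1-O(\eps^4)\ge1-\eps^3$, and $|\inner{\ha,z}|\le\eps$ for every $z\in Z$.
\end{proof}

\begin{claim}
Any unit vector $\ha$ that passes the test is within $\eps/2$ of $s_i\ba_i$ for some $i\in U$ and some sign with $s_i^k=1$.
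\end{claim}

\begin{proof}
Apply \eqref{eq:good} to the point mass at $\ha$:
\[
(1-\eps^3)^{32}-\eta\le\bar R_{4r}(\ha)\le(1+\eta)\max_i\inner{\ba_i,\ha}^2 .
\]
So $\|\ha-s_i\ba_i\|=O(\eps^{3/2})\le\eps/2$ for some index $i$ and sign $s_i$. If $s_i^k=-1$, then $f(\ha)\le-f(\ba_i)+O(\eps)<0$, which is impossible. If $i\notin U$, then $|\inner{\ha,z}|\ge1-\eps$ for some $z\in Z$, which the test excludes.
\end{proof}

For a large enough constant $C_k$, each round therefore adds a new component except with probability $e^{-n}$. This completes the induction. Since $\|a_i-\ba_i\|=o(1)$, the output is $\eps$-close to the components. The algorithm solves $m\le n^{k-1}$ semidefinite programs and makes $n^{O(1/\eta)}$ attempts in total, so the running time follows from \eqref{eq:size}. \qed

\subsection{Proof of Theorem~\ref{thm:refine}}

Starting from each given vector, we run $O(\log n)$ rounds of the power iteration $x\leftarrow\nabla f(x)/\|\nabla f(x)\|$. In the hypercube model we use $x\leftarrow\sign(\nabla f(x))/\sqrt n$ instead.

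Fix $i$, and let $\Psi(x)=f(x)-h_k(a_i\circ x)$ be the contribution of the other components. Theorem~\ref{thm:cert} with $\ell=n$, together with \eqref{eq:high} and \eqref{eq:newton}, shows that $\Psi=O(1)$ on the sphere with high probability. So the third derivative of $\Psi$ is $O(1)$ on the unit ball.

\begin{claim}\label{clm:local}
With high probability, $\|\nabla\Psi(\ba_i)\|_\infty=\tO(\sqrt{m/n^k})$ and $\|\nabla^2\Psi(\ba_i)\|=o(1)$.
\end{claim}

\begin{proof}
Condition on $a_i$. Each coordinate of $\nabla\Psi(\ba_i)$ is a multilinear form of degree $k$ in the variables $g_{jv}$ with $j\ne i$. Its coefficient vector has norm $O(\sqrt{m/n^k})$, so Lemma~\ref{lem:tail} gives the first bound.

Write $\nabla^2\Psi(\ba_i)=\sum_{j\ne i}H_j$, where $H_j$ is the Hessian of $h_k(a_j\circ x)$ at $\ba_i$. These matrices are independent and have mean zero. Each entry of $H_j$ is a multilinear form of degree $k$ with coefficient norm $O(n^{-k/2})$. So is each coordinate of $H_jv$, for any fixed unit vector $v$. By Lemma~\ref{lem:tail}, $\|\E H_j^2\|=O(n^{1-k})$, and with high probability $\|H_j\|\le B$ for some $B=\tO(n^{1-k/2})$.

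Replace $H_j$ by zero when its norm exceeds $B$. By Cauchy--Schwarz this changes its mean by $n^{-\omega(1)}$, and it does not increase its second moment. Theorem~\ref{thm:matrix}(b), applied after centering, bounds the norm of the sum by $\tO(\sqrt{m/n^{k-1}}+n^{1-k/2})$. This is $o(1)$ because $m\ll n^{k-1}$.
\end{proof}

A union bound makes the claim hold for all $i$. When $k$ is even we may replace $a_i$ by $-a_i$, so assume that the current unit vector $x$ satisfies $\rho:=\|x-\ba_i\|\le2\eps_0$. Put $t=\inner{a_i,x}$. By \eqref{eq:newton}, Lemma~\ref{lem:basic}(i) and a Taylor expansion of $\nabla\Psi$ at $\ba_i$,
\begin{equation}\label{eq:step}
\tfrac1k\,\partial_uf(x)=a_i(u)\big(t^{k-1}+\tO(n^{-1/2})\big)+\tfrac1k\,\partial_u\Psi(\ba_i)+\chi_u,\qquad\|\chi\|\le o(\rho)+O(\rho^2).
\end{equation}
Choose $\eps_0$ so small that $t^{k-1}\ge0.9$ and $\|\chi\|\le\rho/8$.

Let $\zeta=\tO(\sqrt{m/n^{k-1}}+n^{-1/2})=o(1)$. By \eqref{eq:step}, $\nabla f(x)/k$ is within $\rho/8+\zeta$ of $\lambda\ba_i$ for some $\lambda\ge1/2$. After normalization, the new error is at most $\rho/2+4\zeta$. So the iterates stay within $2\eps_0$ of $\ba_i$, and they reach error $O(\zeta)$ in $O(\log n)$ rounds. As $\|a_i-\ba_i\|=\tO(n^{-1/2})$, this proves the first statement.

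In the hypercube model, the sum of the first two terms of \eqref{eq:step} has the sign of $a_i(u)$ and absolute value at least $1/(2\sqrt n)$. A wrong sign in coordinate $u$ thus requires $|\chi_u|\ge1/(2\sqrt n)$, and it adds $4/n\le16\chi_u^2$ to the squared error. So the new error is at most $4\|\chi\|\le\rho/2$. After $O(\log n)$ rounds the iterate is a hypercube point at distance less than $2/\sqrt n$ from $a_i$, and hence equals $a_i$. \qed

\section{Concentration Bounds}\label{app:conc}

\begin{theorem}[{\cite[Theorems 4.1.1 and 6.1.1]{Tro15}}]\label{thm:matrix}
Consider symmetric matrices of dimension $D$.
\begin{enumerate}
\item[(a)] If $X=\sum_j\gamma_jA_j$ with fixed $A_j$ and independent standard Gaussians $\gamma_j$, then
\[
\E\|X\|\le\sqrt{2\|\E X^2\|\log(2D)}.
\]
\item[(b)] If $X=\sum_jX_j$ with independent mean zero $X_j$ satisfying $\|X_j\|\le B$, then for all $t>0$
\[
\Pr[\|X\|\ge t]\le2D\exp\Big(\frac{-t^2/2}{\|\E X^2\|+Bt/3}\Big).
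\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tail}
Let $Y$ be a homogeneous multilinear polynomial in the variables $g_{iv}$, of degree between $1$ and $k$, whose coefficient vector has norm at most $\sigma$. Then $\E Y=0$, $\E Y^2\le\sigma^2$, and $|Y|\le\sigma\log^kn$ with high probability.
\end{lemma}

\begin{proof}
The mean is zero by \eqref{eq:dom}. Also by \eqref{eq:dom}, each even moment of $Y$ is at most the corresponding moment of the polynomial with the absolute values of its coefficients, evaluated at independent Gaussians. Gaussian hypercontractivity \cite[Theorem 5.10]{Jan97} therefore gives $(\E Y^s)^{1/s}\le(s-1)^{k/2}\sigma$ for even $s\ge2$. Apply Markov's inequality with $s$ of order $\log^{3/2}n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) The norm $\|a_i\|$ equals one in the first two models, and $n\|a_i\|^2$ is a $\chi^2_n$ variable in the third. The other two bounds follow from Lemma~\ref{lem:tail} in degree one, after conditioning on $a_j$.

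(ii) With high probability $|g_{iv}|\le\log^kn$ for all $i,v$. Truncate at this value. Since $\E g_{iv}^{2q}\le(2q-1)!!$, Hoeffding's inequality gives $\sum_ig_{iv}^{2q}\le(2q-1)!!\,m+(m+n)$, except with probability $\exp(-n/\polylog n)$.

(iii) By \eqref{eq:newton} and (i), $h_k(a_i\circ\ba_i)=1\pm o(1)$. Given $a_i$, the sum $\sum_{j\ne i}h_k(a_j\circ\ba_i)$ is a multilinear form whose coefficient vector has squared norm at most $k!\,m/n^k\le k!/n$. By Lemma~\ref{lem:tail} it is $o(1)$.

(iv) The Gram matrix of the $b_i$ has unit diagonal, and by (i) its other entries are $\tO(n^{-k})$. Since $m\le n^{k-1}$, Gershgorin's theorem bounds its norm by $1+o(1)$.
\end{proof}

\end{document}
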